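\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\tw}{\mathrm{tw}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\tr}{tr}

\title[Lifting the twisted sectors]
{Lifting the Twisted Sectors of an Orbifold with Discrete Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
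Let $A$ be a twisted crossed product of a smooth affine variety with a
finite group acting faithfully. We prove that every class in $\HH^2(A)$
supported off the identity lifts to a formal deformation in which the
center deforms flatly, and we obtain all deformations that preserve the
center. If the group preserves a volume form, a general such deformation
smooths the quotient in codimension two. We also find classes of
Gerstenhaber square zero that do not lift. In particular, the Hochschild
complex of a skew group algebra need not be formal.
\end{abstract}

\maketitle

\section{Introduction}

The question behind this paper is whether the first order deformations
coming from the twisted sectors of an orbifold can always be carried out
to all orders. Vafa and Witten \cite{VW} described such deformations for
orbifolds with discrete torsion. C\u ald\u araru, Giaquinto and Witherspoon
\cite{CGW} interpreted them as deformations of a crossed product ring, and
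answered the question for $\C[x,y,z]\#_\alpha(\Z/2\times\Z/2)$ with
$\alpha$ nontrivial. For that ring they lifted each twisted sector class to
a formal deformation. They also found that the center deforms with the
ring, though not to first order, and that its curves of singularities are
smoothed.

We answer the question for every finite group, every cocycle and every
dimension. Let $G$ act faithfully on a smooth affine variety $X=\Spec R$,
and let $A=R\#_\alpha G$. The space $\HH^2(A)$ is the direct sum of the
invariant bivector fields and a summand $\HH^2_\tw(A)$ supported on the
fixed loci of codimension two. Call a deformation \emph{center-preserving}
if every central element of $A$ lifts to a central element. Our main
result, Theorem \ref{main}, says that \emph{center-preserving deformations
are unobstructed and have tangent space $\HH^2_\tw(A)$}. Thus every class in
$\HH^2_\tw(A)$ is the infinitesimal of a formal deformation of $A$ whose
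center is a flat deformation of $R^G$. The action need not be linear or
preserve a volume form, and in the linear case there is no restriction on
the polynomial degree of the class.

Section 2 compares this with earlier work, and Section 3 fixes notation. In
Section 4 we recall the Hochschild homology and cohomology of $A$ and find
local generators for the twisted sectors. In Section 5 we show that these
generators survive in any center-preserving deformation. The main theorem
is proved in Section 6.

Classes with a nonzero bivector part were left open in \cite{CGW}. One might
hope that such a class lifts whenever its Gerstenhaber square is zero. In
Section 7 we show that this is false, both for the ring of \cite{CGW} and
for the ordinary skew group algebra $\C[x,y,z]\#\Z/3$ (Theorem
\ref{obstructed}).

The last section concerns the center. It never deforms to first order
(Proposition \ref{center}). Nevertheless, if $G$ preserves a volume form and
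the infinitesimal avoids finitely many explicit proper subspaces, then the
generic fiber of the center is nonsingular in codimension two (Theorem
\ref{smoothing}).

\section{Mathematical context}

\subsection{Known lifting results}
To our knowledge, the earlier results are of three kinds.

The first uses universal deformation formulas. Witherspoon \cite{W06}
extended the formula of \cite{CGW} to linear actions in any dimension, for a
class supported on a single central element of $G$ whose two normal
eigenlines are stable under $G$.

The second uses Poincar\'e--Birkhoff--Witt conditions, and applies to linear
actions and classes of low polynomial degree. Constant classes give graded
Hecke algebras and symplectic reflection algebras \cite{Dr,EG,W07}. Their
centers were studied in \cite{EG} in the symplectic case, and in \cite{GH}
for homocyclic groups with discrete torsion. Classes of degree one are
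treated in \cite{HOT,SWd,FK}.

The third is the theorem of de Thanhoffer de V\"olcsey and Van den Bergh
\cite{TV} that Calabi--Yau deformations are unobstructed in dimension at most
three. If $\dim X=3$ and $G$ preserves a volume form, the existence of lifts
can be extracted from their theorem. It gives no such conclusion in higher
dimension.

For general linear actions and arbitrary polynomial degree, what was known
is that the \emph{first} obstruction vanishes: Shepler and Witherspoon
\cite[Thm.\ 9.2]{SW} proved, for $\alpha=1$, that the bracket of two classes
in $\HH^2_\tw(A)$ is zero. See also \cite{NW}. Theorem \ref{main} removes all
the higher obstructions.

\subsection{Formality}
A class $\mu\in\HH^2(A)$ with $[\mu,\mu]=0$ is called a noncommutative Poisson
structure. If the Hochschild complex is formal as a differential graded Lie
algebra, then every such class lifts. Halbout and Tang \cite[Conj.\ 1.2]{HT}
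conjectured formality for crossed products $C^\infty(M)\rtimes G$. The results
of \cite{HOT} were offered as evidence for the same statement about
polynomial skew group algebras. Theorem \ref{obstructed} disproves the
polynomial statement. We do not treat smooth functions.

\subsection{The method}
We use the $T^1$-lifting method of Ran \cite{Ran} and Kawamata \cite{Kaw},
which reduces unobstructedness to lifting cohomology classes along a given
deformation. In dimension three, an element of a Calabi--Yau algebra gives a
class in $\HH^2$ through Connes' operator and duality. This is how potentials
produce deformations (compare \cite{TV}), and such classes lift because
elements do. In dimension $d$ we multiply these classes by the differentials
of $d-3$ central elements. The products need not generate the twisted
sectors, but they do so outside codimension four. This suffices, because
$\HH^3(A)$ has no nonzero element supported in codimension four.

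\section{Definitions}

Throughout, $X=\Spec R$ is a smooth connected affine variety of dimension $d$
over $\C$, the finite group $G$ acts faithfully on $X$, and
$\alpha:G\times G\to\C^\times$ is a normalized two-cocycle. The crossed product
is $A=R\#_\alpha G=\bigoplus_{g}R\ov g$, with $\ov g r=(g\cdot r)\ov g$ and
$\ov g\,\ov h=\alpha(g,h)\ov{gh}$. Its center $Z=R^G$ is a normal
Cohen--Macaulay domain, with fraction field $K$. The algebra $A_K=A\ot_ZK$ is
central simple of degree $|G|$ over $K$.

A \emph{sector} is a pair $(g,Y)$, where $Y$ is a connected component of the
smooth variety $X^g$. We write $c_Y$ for the codimension of $Y$. We identify
the normal bundle $N_Y$ with the sum of the nontrivial eigenbundles of $g$ in
$T_X|_Y$. A \emph{volume form} is a nowhere vanishing element of $\Omega^d(X)$.

A \emph{test ring} is a finite dimensional commutative local $\C$-algebra
$(S,\m)$. A \emph{deformation} $A_S$ is an associative $S$-bilinear product on
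$A\ot S$ that reduces to the product of $A$. Equivalences are isomorphisms that
reduce to the identity. We write $Z_S$ for the center of $A_S$, and call $A_S$
\emph{center-preserving} if $Z_S\to Z$ is surjective. A formal deformation
$A_t$ over $\C[[t]]$ is center-preserving if all its truncations are.

A \emph{small extension} is a surjection $S'\to S$ of test rings whose kernel
$I$ is killed by the maximal ideal of $S'$. Lift the product of $A_S$ to an
$S'$-bilinear product. Its associator defines a class in $\HH^3(A)\ot I$, which
is zero exactly when $A_S$ extends to $S'$. Two extensions differ by a
two-cocycle with values in $A\ot I$, and they are equivalent if this cocycle
is a coboundary.

Hochschild groups of $A_S$ are always taken relative to $S$. They are
$Z_S$-modules. An extension $A_{S'}$ gives long exact sequences of
$Z_{S'}$-modules, with \emph{connecting maps}
\[
\HH^n(A_S)\to\HH^{n+1}(A)\ot I,\qquad \HH_n(A_S)\to\HH_{n-1}(A)\ot I.
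\]

\begin{ex}\label{klein}
The ring of \cite{CGW} has $R=\C[x,y,z]$ and $G=\{1,a,b,c\}$. The elements
$c,a,b$ fix $x,y,z$ respectively, and negate the other two variables. For the
nontrivial cocycle, $\ov a,\ov b,\ov c$ anticommute, have square $1$, and
generate $M_2(\C)$. The three axes contribute the classes
$q_1\ov a+q_2\ov c+q_3\ov b$ to $\HH^2(A)$, where $q_1,q_2,q_3$ are polynomials
in $y,x,z$ respectively. They are even if $\alpha$ is nontrivial, and odd if
$\alpha$ is trivial.
\end{ex}

\section{Hochschild cohomology}

We start with a known description of the Hochschild groups. The reduction
from $A$ to $R$ is in \cite{St} and \cite[\S\S4--5]{CGW}. The groups with
coefficients in $R\ov g$ do not involve $\alpha$, and are computed by a local
Koszul complex; see \cite{Fa,GK,W06} for cohomology and \cite{Ba} for
homology.

\begin{prop}\label{hh}
The inclusion $R\subset A$ induces $Z$-linear isomorphisms
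$\HH^n(A)\cong\HH^n(R,A)^G$ and $\HH_n(R,A)_G\cong\HH_n(A)$. Moreover,
\begin{align*}
\HH^n(R,A)&\cong\bigoplus_{(g,Y)}
 \Gamma\bigl(Y,{\textstyle\bigwedge^{n-c_Y}}T_Y\ot\det N_Y\bigr)\,\ov g,\\
\HH_n(R,A)&\cong\bigoplus_{(g,Y)}\Omega^n(Y)\,\ov g.
\end{align*}
The last isomorphism sends $r_0\ov g\ot r_1\ot\cdots\ot r_n$ to
$\frac1{n!}r_0\,\dd r_1\cdots\dd r_n|_{X^g}\,\ov g$.
\end{prop}

In cohomological degree two, the identification is by antisymmetrization. If
$\gamma$ is a cocycle and $c_Y$ is $0$ or $2$, then its $(g,Y)$-component is the
bivector $\gamma_{g,Y}$ along $Y$ determined by
\begin{equation}\label{antisym}
\langle\gamma_{g,Y},\dd r\wedge\dd s\rangle
=\bigl(\text{coefficient of $\ov g$ in }\gamma(r,s)-\gamma(s,r)\bigr)\big|_Y
\qquad(r,s\in R).
\end{equation}

The element $g$ acts on its own summand of $\HH^n(R,A)$ through $\det N_Y$. So
\emph{only sectors with $\det(g|N_Y)=1$ contribute to $\HH^*(A)$}, and in
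particular none with $c_Y=1$ does. We record three consequences.
\begin{itemize}
\item[(H1)] $\HH^1(A)=\Der(R)^G$ is a torsion-free $Z$-module. A class in it is
determined by its action on $Z$.
\item[(H2)] $\HH^2(A)=\Gamma(X,\bigwedge^2T_X)^G\oplus\HH^2_\tw(A)$, where
$\HH^2_\tw(A)$ comes from the sectors with $c_Y=2$. It is the torsion submodule
of $\HH^2(A)$.
\item[(H3)] Every associated prime of the $Z$-module $\HH^3(A)$ has height at
most three, and $\HH^3(A)=0$ if $d<3$.
\end{itemize}
For (H3), note that a summand with $c_Y\le3$ is torsion-free over the image of
$Z$ in $\cO(Y)$, and the kernel of $Z\to\cO(Y)$ has height $c_Y$.

\begin{lem}\label{duality}
Suppose that $G$ preserves a volume form $\omega$. Then cap product with the
image of $\omega\in\HH_d(R)$ in $\HH_d(A)$ is an isomorphism
$\HH^n(A)\to\HH_{d-n}(A)$.
\end{lem}

\begin{proof}
For every $R$-bimodule $M$, cap product with $\omega$ is an isomorphism
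$\HH^n(R,M)\to\HH_{d-n}(R,M)$. This is Van den Bergh duality \cite{VdB,La}. For
$M=A$ it is $G$-equivariant. The map in the lemma is the composite of
restriction to $R$, this isomorphism, and the projection to coinvariants. Now
apply Proposition \ref{hh}.
\end{proof}

For an element $\xi$ of an algebra, write $\dd\xi\in\HH_1$ for the class of
$1\ot\xi$. The boundary of $1\ot u\ot v-1\ot v\ot u$ is $-1\ot[u,v]$, so $\dd$
kills commutators. The shuffle product makes the Hochschild homology of an
algebra a module over that of its center \cite[\S4.2]{Lo}. Thus
$\dd\xi\,\dd z_1\cdots\dd z_k\in\HH_{k+1}$ is defined whenever the $z_i$ are
central.

\begin{lem}\label{generate}
Suppose that $d\ge3$ and that $G$ preserves a volume form. Let $\p\subset Z$ be
a prime of height three. The torsion submodule of $\HH_{d-2}(A)_\p$ is generated
over $Z_\p$ by the classes
\[
\dd(r\ov g)\,\dd z_1\cdots\dd z_{d-3}\qquad(r\in R,\ g\ne1,\ z_i\in Z).
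\]
\end{lem}

\begin{proof}
There are no sectors with $c_Y=1$. By Proposition \ref{hh}, the torsion
submodule is therefore the image of the sum of the $\Omega^{d-2}(Y)\ov g$ with
$c_Y=2$. Fix such a sector. We may assume that $\p$ contains the kernel of
$Z\to\cO(Y)$.

Choose $z_1,\dots,z_{d-3}\in Z$ algebraically independent modulo $\p$, and let
$k=\C(z_1,\dots,z_{d-3})\subset Z_\p$. Then $C=\cO(Y)\ot_{\C[z_1,\dots,z_{d-3}]}k$
is the ring of a smooth curve over $k$. Multiplication by
$\dd z_1\cdots\dd z_{d-3}$ identifies $\Omega^1_{C/k}$ with the corresponding
localization of $\Omega^{d-2}(Y)$.

The ideal $\p C$ is nonzero. The completion of $C$ at a closed point is
$k'[[s]]$ with $k'/k$ finite, and there every one-form can be integrated. By the
Chinese remainder theorem, $\dd:C\to\Omega^1_{C/k}/\p\Omega^1_{C/k}$ is
surjective. Nakayama's lemma now shows that $\Omega^{d-2}(Y)_\p$ is generated over
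$Z_\p$ by the forms $\dd f\,\dd z_1\cdots\dd z_{d-3}$ with $f\in\cO(Y)$.

Extend $f$ by zero to $X^g$, and lift it to a $g$-invariant $r\in R$. The
subalgebra generated by $r$ and $\ov g$ is commutative, so its $\HH_1$ is its
module of K\"ahler differentials. There $\dd\ov g=0$, since a power of $\ov g$ is
a nonzero scalar. Hence $\dd(r\ov g)$ is represented by $\ov g\ot r$. By the
formula in Proposition \ref{hh}, $\dd(r\ov g)\,\dd z_1\cdots\dd z_{d-3}$ is the
image of $\dd f\,\dd z_1\cdots\dd z_{d-3}\,\ov g$.
\end{proof}

\section{Infinitesimal deformations}

In this section the base is a test ring. We first show that a
center-preserving deformation has a flat center and is generically trivial.

\begin{lem}\label{flat}
If $A_S$ is center-preserving, then $Z_S$ is free over $S$. For every
homomorphism of test rings $S\to S''$, the deformation $A_S\ot_SS''$ is
center-preserving with center $Z_S\ot_SS''$.
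\end{lem}

\begin{proof}
Write $A=Z\oplus W$ as a vector space. Lift a basis of $Z$ to central elements,
and lift a basis of $W$ arbitrarily. The lifts form an $S$-basis of $A_S$, so
$A_S=\widetilde Z\oplus\widetilde W$ with $\widetilde Z$ central. Filter $S''$ by
the powers of its maximal ideal. The leading term of a nonzero central element
of $\widetilde W\ot_SS''$ would give a nonzero central element of $W$. So the
center of $A_S\ot_SS''$ is $\widetilde Z\ot_SS''$.
\end{proof}

In this situation $Z_S$ and $Z$ have the same prime ideals. Let $K_S$ be the
localization of $Z_S$ at its minimal prime. An element of a $Z_S$-module is
\emph{torsion} if it becomes zero after tensoring with $K_S$.

\begin{lem}\label{generic}
If $A_S$ is center-preserving, then $A_S\ot_{Z_S}K_S\cong A_K\ot S$ as
$S$-algebras. If $A_{S'}$ is a center-preserving extension along a small
extension, then the connecting maps in Hochschild homology have torsion image.
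\end{lem}

\begin{proof}
The field $K$ is formally smooth over $\C$, so $K_S\to K$ has a section. By
flatness, $K_S\cong K\ot S$. Then $A_S\ot_{Z_S}K_S$ is a $K$-linear deformation
of the separable $K$-algebra $A_K$, and so is trivial. The second statement
follows from the first, applied to $A_{S'}$, because Hochschild homology
commutes with central localization \cite[1.1.17]{Lo}.
\end{proof}

Next we determine which extensions preserve the center.

\begin{prop}\label{beta}
Let $A_S$ be center-preserving, and let $A_{S'}$ be any extension of it along a
small extension with kernel $I$.
\begin{itemize}
\item[(i)] There is a derivation $\beta:Z\to\HH^1(A)\ot I$, compatible with maps
of small extensions, such that $\beta(z)=0$ if and only if $z$ lifts to the
center of $A_{S'}$.
\item[(ii)] There is $\pi\in\Gamma(X,\bigwedge^2T_X)^G\ot I$ with the following
property. Adding a cocycle $\gamma$ with values in $A\ot I$ to the product of
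$A_{S'}$ gives a center-preserving deformation if and only if
$\pi+[\gamma]\in\HH^2_\tw(A)\ot I$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Lift $z$ to $z_S\in Z_S$, and then to $z'\in A_{S'}$. The commutator $[z',-]$
is a derivation $A\to A\ot I$, and we let $\beta(z)$ be its class. Changing $z'$
by an element of $A\ot I$ adds an arbitrary inner derivation. By Lemma
\ref{flat}, $z_S$ is unique modulo $\m Z_S$, and this ambiguity has no effect
because $I$ is killed by the maximal ideal. The assertions follow.

(ii) Choosing a basis of $I$, we may argue one coefficient at a time. For
$z,w\in Z$ we have $\beta(z)(w)=[z',w']$. This is a skew biderivation of $Z$. It
extends uniquely to a rational bivector field $\pi$ on $X$, which is invariant.
By (H1), $\pi(\dd z,-)=\beta(z)$ is regular for every $z\in Z$.

Let $D\subset X$ be a prime divisor with local equation $f$. Since $X\to X/G$ is
finite, there are $z_1,\dots,z_{d-1}\in Z$ that are algebraically independent on
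$D$. At the generic point of $D$, the forms $\dd z_1,\dots,\dd z_{d-1},\dd f$ are a
basis of $\Omega^1_X$. By skew symmetry, each coefficient of $\pi$ in this basis
involves some $\dd z_i$, and so is regular. Thus $\pi$ is regular in codimension
one, and hence on $X$.

Adding $\gamma$ changes $[z',w']$ by $\gamma(z,w)-\gamma(w,z)$. This expression
depends only on $[\gamma]$, is $Z$-linear in $[\gamma]$, and lies in a
torsion-free module. So it vanishes on $\HH^2_\tw(A)$. On the other summand in
(H2) it is evaluation on $\dd z\wedge\dd w$. The claim follows from (i) and (H1).
\end{proof}

Applying (ii) to the trivial deformation, we see that \emph{a first order
deformation is center-preserving exactly when its class lies in
$\HH^2_\tw(A)$}. The following proposition is the main step toward lifting
these classes.

\begin{prop}\label{key}
Suppose that $G$ preserves a volume form $\omega$. Let $S'\to S$ be a small
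extension with kernel $I$, and let $A_{S'}$ be center-preserving. Then the
connecting map $\HH^2(A_S)\to\HH^3(A)\ot I$ vanishes on torsion elements.
\end{prop}

\begin{proof}
By (H3) we may assume that $d\ge3$. The constructions below apply to $S'$ and to
each of its quotients. Inductions are on the length of the base, through small
extensions with one-dimensional kernel $\C\epsilon$.

\emph{Step 1: duality.} By Lemma \ref{duality} and (H1), $\HH_{d-1}(A)$ is
torsion-free. By Lemma \ref{generic}, the connecting maps out of $\HH_d$ are
therefore zero. So $\omega$ lifts, step by step, to a Hochschild $d$-cycle of
$A_{S'}$. Cap product with this cycle is, up to sign, a $Z_{S'}$-linear map from
the cochain complex to the chain complex. By Lemma \ref{duality} and the five
lemma, it is a quasi-isomorphism over every quotient of $S'$. It is thus enough
to show that
\[
\partial:\HH_{d-2}(A_S)\to\HH_{d-3}(A)\ot I\cong\HH^3(A)\ot I
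\]
vanishes on the torsion submodule $M_S$ of $\HH_{d-2}(A_S)$.

\emph{Step 2: a trace.} By Lemma \ref{generic}, $A_S\ot_{Z_S}K_S$ is the direct
sum of $K_S$ and the span of the commutators. Projection gives a $Z_S$-linear map
$\tau:A_S\to K_S$. It is the identity on $Z_S$ and is compatible with passing to
quotients of the base. We claim that $\tau(A_S)\subset Z_S$.

All sectors with $g\ne1$ have codimension at least two. So Proposition \ref{hh}
gives $A=Z+[A,A]$ after localization at any prime $\mathfrak q$ of height one.
Since $\m$ is nilpotent, $A_S=Z_S+[A_S,A_S]$ at $\mathfrak q$ as well. Hence
$\tau(A_S)\subset Z_{S,\mathfrak q}$.

It remains to see that $\bigcap_{\mathfrak q}Z_{S,\mathfrak q}=Z_S$. By induction,
an element of the intersection is congruent modulo $Z_S$ to $\epsilon f$ with
$f\in K$. Flatness over $S$ gives $f\in Z_{\mathfrak q}$ for all $\mathfrak q$, and
then $f\in Z$ by normality. This proves the claim.

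\emph{Step 3: classes that lift.} Let $L_S\subset\HH_{d-2}(A_S)$ be the
$Z_S$-submodule generated by the classes
\[
\dd\xi\,\dd z_1\cdots\dd z_{d-3}\qquad(\xi\in A_S,\ \tau(\xi)=0,\ z_i\in Z_S).
\]
Such a $\xi$ becomes a sum of commutators over $K_S$, so $L_S\subset M_S$. If
$\xi'\in A_{S'}$ lifts $\xi$, then so does $\xi'-\tau(\xi')$, and the latter has
trace zero. Central elements lift too. Hence $L_{S'}\to L_S$ is surjective, and
$\partial(L_S)=0$.

\emph{Step 4: these classes suffice.} We show by induction that
$(L_S)_\p=(M_S)_\p$ for every prime $\p$ of height three. If $g\ne1$, the identity
$[f,h\ov g]=h(f-g\cdot f)\ov g$ shows that $\tau(R\ov g)=0$. So the case $S=\C$ is
Lemma \ref{generate}.

For the inductive step, use the exact sequence
\[
\HH_{d-2}(A)\xrightarrow{\ j\ }\HH_{d-2}(A_S)\longrightarrow\HH_{d-2}(A_{S/\epsilon}).
\]
Here $j$ sends the reduction of a class $\eta$ to $\epsilon\eta$. By Lemma
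\ref{generic}, the kernel of $j$ is torsion. Take $\eta\in(M_S)_\p$. By induction
and Step 3, we may subtract an element of $(L_S)_\p$ and assume that
$\eta=j(\eta_0)$. Then $\eta_0$ is torsion, so it lies in $(L_\C)_\p$ and lifts to
some $\widetilde\eta\in(L_S)_\p$. Thus $\eta=\epsilon\widetilde\eta\in(L_S)_\p$.

It follows that the submodule $\partial(M_S)$ of $\HH^3(A)\ot I$ vanishes at every
prime of height three, and so at every prime of height at most three. By (H3) it
has no associated primes, and is zero.
\end{proof}

\section{Formal deformations}

We now drop the hypothesis on volume forms. Fix a basis $(e_j)_{j\in J}$ of
$\HH^2_\tw(A)$, which may be infinite, and variables $t_j$. We write $t^\nu$ for
monomials in these variables.

\begin{thm}\label{main}
Let a finite group $G$ act faithfully on a smooth connected affine variety
$\Spec R$, and let $A=R\#_\alpha G$. There is a series
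$\mu=\sum_\nu t^\nu\mu_\nu$ of bilinear maps $A\times A\to A$ with the following
properties. Its constant term is the product of $A$, and its coefficient of $t_j$
is a cocycle representing $e_j$. For each test ring $(S,\m)$:
\begin{itemize}
\item[(i)] For every family $s=(s_j)$ in $\m$ with finitely many nonzero members,
the substitution $t_j=s_j$ gives a center-preserving deformation $A(s)$.
\item[(ii)] Every center-preserving deformation over $S$ is equivalent to some
$A(s)$.
\end{itemize}
Consequently, center-preserving deformations extend to center-preserving
deformations along every surjection of test rings. A class in $\HH^2(A)$ is the
infinitesimal of a center-preserving formal deformation if and only if it lies
in $\HH^2_\tw(A)$.
\end{thm}

The theorem will follow from a special case. Fix $r$, and let
$S_n=\C[t_1,\dots,t_r]/(t_1,\dots,t_r)^{n+1}$.

\begin{prop}\label{extend}
For $n\ge1$, every center-preserving deformation over $S_n$ extends to a
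center-preserving deformation over $S_{n+1}$.
\end{prop}

\begin{proof}
By Proposition \ref{beta}(ii), it suffices to find any extension. Write $A_k$ for
the deformation over $S_k$, $k\le n$. Write its product as a polynomial $\mu$ of
degree at most $n$ in the $t_i$. Modulo terms of degree $n+2$, the associator
$\mu(\mu(u,v),w)-\mu(u,\mu(v,w))$ is a three-cocycle $o$, homogeneous of degree
$n+1$. We must show that $[o]=0$.

\emph{Case 1: $G$ preserves a volume form.} Let $\partial_i=\partial/\partial t_i$.
Differentiating the associator gives
\[
\delta_\mu(\partial_i\mu)\equiv-\partial_io\pmod{(t_1,\dots,t_r)^{n+1}},
\]
where $\delta_\mu$ is the Hochschild differential of $A_n$. So $\partial_i\mu$ is a
cocycle of $A_{n-1}$, and the connecting map for $S_n\to S_{n-1}$ sends its class
to $-\partial_i[o]$.

We check that this class is torsion. Let
$Q=A_{n-1}\ot_{Z_{S_{n-1}}}K_{S_{n-1}}$. Trivialize $A_n$ generically, as in Lemma
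\ref{generic}. Differentiation in this trivialization gives a derivation
$D:A_n\to Q$ lying over $\partial_i:S_n\to S_{n-1}$. The difference between $D$ and
$1\ot\partial_i:A\ot S_n\to A\ot S_{n-1}$ is $S_n$-linear, so it factors through
$A_{n-1}$. Its coboundary is $\partial_i\mu$. The enveloping algebra of $A_{n-1}$
is noetherian, so $\HH^2(A_{n-1},Q)$ is the localization of $\HH^2(A_{n-1})$. Thus
$[\partial_i\mu]$ is torsion.

Proposition \ref{key} now gives $\partial_i[o]=0$ for all $i$. Since $[o]$ is
homogeneous of positive degree, it is zero.

\emph{Case 2: $G$ multiplies some volume form by a character $\chi$.} Let
$G^0=\ker\chi$ and $A^0=R\#_\alpha G^0$. Then $A^0$ is the fixed ring of the
automorphism $\sigma(r\ov g)=\chi(g)r\ov g$, which has finite order. Only sectors
with $\det(g|N_Y)=1$ contribute to $\HH^*(A)$, and these have $\chi(g)=1$. So
$\sigma$ acts trivially on $\HH^*(A)$.

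We may therefore assume that $\mu$ is $\sigma$-invariant. Indeed, suppose that it
is invariant below degree $k$. In degree $k$, the difference between $\mu$ and its
average over $\langle\sigma\rangle$ is a cocycle with average zero. It is then a
coboundary, and can be removed by an equivalence.

Now $A^0\ot S_n$ is a deformation of $A^0$. By averaging, every element of $Z$ has
a central lift in it. We claim that it is center-preserving. Suppose this is known
over $S_{k-1}$. The derivation $\beta$ of Proposition \ref{beta} over $S_k$ is
defined on $R^{G^0}$, vanishes on $R^G$, and has torsion-free target. Since
$R^{G^0}$ is algebraic over $R^G$, we get $\beta=0$. This proves the claim.

By Case 1, the restriction of $o$ to $A^0$ is a coboundary. Then so is its
restriction to $R$, and $[o]=0$ by Proposition \ref{hh}.

\emph{Case 3: the general case.} Let $x\in X$ be a closed point with stabilizer
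$H$. Choose an $H$-stable complement to $\m_x^2$ in $\m_x$, with basis
$f_1,\dots,f_d$. Choose an $H$-stable affine open neighborhood $U$ of $x$ on which
$\dd f_1\cdots\dd f_d$ does not vanish, and in which all stabilizers lie in $H$.
The group $H$ multiplies this volume form by a character.

The ring $Z'=\cO(U)^H$ is \'etale over $Z$ \cite[V.2.2]{SGA}. The map
$G\times^HU\to X\times_{X/G}U/H$ is \'etale and bijective, and hence is an
isomorphism. Therefore
\[
A':=A\ot_ZZ'\cong M_{[G:H]}\bigl(\cO(U)\#_\alpha H\bigr).
\]
Lift $Z'$ to an \'etale $Z_{S_n}$-algebra, and let $A'_n$ be the base change of
$A_n$ to it. This is a center-preserving deformation of $A'$. Matrix units lift
through nilpotent ideals, so $A'_n$ is a matrix algebra over a center-preserving
deformation of $\cO(U)\#_\alpha H$. By Case 2, it extends to an algebra $A'_{n+1}$
over $S_{n+1}$.

Lift $A_n\to A'_n$ to an $S_{n+1}$-linear map $\varphi:A\ot S_{n+1}\to A'_{n+1}$.
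The cochain $\varphi(\mu(u,v))-\varphi(u)\varphi(v)$ is homogeneous of degree
$n+1$. Up to sign, its coboundary is the image of $o$. So the coefficients of
$[o]$ vanish in
\[
\HH^3(A,A')=\HH^3(A)\ot_ZZ'.
\]
This equality holds because $Z'$ is flat over $Z$ and $A\ot A^{op}$ is noetherian.
As $x$ varies, the schemes $\Spec Z'$ form an \'etale cover of $\Spec Z$. Hence
$[o]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We choose the $\mu_\nu$ by induction on degree. We require that, for every finite
set of variables, the truncated series be associative and center-preserving. In
degree one, take any cocycles representing the $e_j$ and use Proposition
\ref{beta}.

Suppose that the choices have been made through degree $n$, and let $t^\nu$ have
degree $n+1$. Apply Proposition \ref{extend} in the variables that occur in
$t^\nu$. Let $\mu_\nu$ be the coefficient of $t^\nu$ in the resulting extension.
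Now consider any finite set of variables. The coefficient of $t^\nu$ in the
associator can be computed modulo the monomials that do not divide $t^\nu$. There
our product agrees with the extension just chosen, so this coefficient is zero.
Thus the product is associative through degree $n+1$. The same argument applies to
$\beta$, so the product is center-preserving. Lemma \ref{flat} gives (i).

We prove (ii) by induction along small extensions $S'\to S$. Let $A_{S'}$ be
center-preserving. After an equivalence, we may assume that its reduction is
$A(s)$. Lift $s$ to a family $s'$ in $S'$. The products of $A_{S'}$ and $A(s')$
differ by a cocycle. By Proposition \ref{beta}(ii), its class has the form
$\sum e_j\ot\epsilon_j$ with $\epsilon_j\in I$. Then $A_{S'}$ is equivalent to
$A((s'_j+\epsilon_j)_j)$.

To extend a deformation, write it as $A(s)$ and lift $s$. To lift the class
$\sum c_je_j$, substitute $t_j=c_jt$. The converse was noted after Proposition
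\ref{beta}.
\end{proof}

\begin{ex}
In Example \ref{klein} with $\alpha$ nontrivial, we recover the existence of the
lifts constructed in \cite[Example 6.3]{CGW}. For trivial $\alpha$, the formula
used there does not apply when $q_1q_2\ne0$ \cite[Remark 6.5]{CGW}. Theorem
\ref{main} lifts every triple $(q_1,q_2,q_3)$ for either cocycle.
\end{ex}

\begin{rem}
Suppose that $G$ acts with a kernel $N$. Decompose the twisted group algebra of $N$
into matrix algebras. By Clifford theory, $A$ is a finite product of matrix algebras
over rings $R\#_{\alpha'}G'$, where the $G'$ are subgroups of $G/N$. The classes in
$\HH^2(A)$ supported off $N$ are the $R^G$-torsion classes, so they correspond to
the twisted sector classes of the factors. Thus they all lift. This covers the full
generality of \cite[Thm.\ 9.2]{SW}.
\end{rem}

\section{Obstructed deformations}

Recall that $[\mu_1,\mu_1]=0$ in $\HH^3(A)$ exactly when the first order deformation
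$\mu_1$ extends to $\C[t]/(t^3)$. Theorem \ref{main} cannot be extended to all classes
with this property.

\begin{thm}\label{obstructed}
Let $A$ be one of the following rings:
\begin{itemize}
\item[(i)] $\C[x,y,z]\#\langle g\rangle$, where $g$ acts by
$\mathrm{diag}(\zeta,\zeta^{-1},1)$ and $\zeta$ is a root of unity of order at least
three;
\item[(ii)] the ring of Example \ref{klein}, with $\alpha$ nontrivial.
\end{itemize}
Then $A$ has a first order deformation that extends to $\C[t]/(t^3)$ but not to
$\C[t]/(t^4)$. In particular, its Hochschild complex is not formal as a differential
graded Lie algebra.
\end{thm}

\begin{proof}
(i) Let $B$ be the $\C[t]/(t^3)$-algebra generated by $x,y,\ov g$, with the crossed
product relations for $\ov g$ and the relation $[x,y]=t\ov g$. It is free on the
monomials $x^iy^j\ov g^{\,l}$ \cite{CBH}. Let $\kappa=(1+\zeta^{-1})/(1-\zeta)$, and
put
\[
D(x)=tx^2y,\qquad D(y)=-t^2\kappa\,y\ov g,\qquad D(\ov g)=0.
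\]
This defines a derivation of $B$. Indeed, it respects the relations for $\ov g$, and
\[
[D(x),y]+[x,D(y)]=t^2(1+\zeta^{-1})xy\ov g-t^2\kappa(1-\zeta)xy\ov g=0.
\]
The Ore extension $B[z;D]$ is a deformation of $A$ over $\C[t]/(t^3)$. Its reduction
$A_1$ modulo $t^2$ has the relations
\[
[x,y]=t\ov g,\qquad[z,x]=tx^2y,\qquad[y,z]=0.
\]

Suppose that $A_1$ extends to $\C[t]/(t^4)$. Lift $\ov g$ to an element of the same
order, and lift $x,y,z$ to eigenvectors for conjugation by it. Then
\[
[x,y]=tf,\quad f=\ov g+th_3,\qquad[z,x]=tx^2y+t^2h_2,\qquad[y,z]=t^2h_1
\]
for some $h_i$. We have $[y,x^2y]=-t(xf+fx)y$ and $[z,\ov g]=0$. So the Jacobi identity
for $x,y,z$, divided by $t^2$, reads
\begin{equation}\label{jacobi}
(xf+fx)y=[x,h_1]+[y,h_2]+[z,h_3]\quad\text{in }A_1.
\end{equation}

Define a $\C[t]$-linear map $\theta:A_1\to\C[t]/(t^2)$ by
\[
\theta(\ov g^{\,2})=1,\qquad\theta(xy\ov g)=\frac{\zeta t}{\zeta-1},
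\]
and $\theta=0$ on all other monomials $x^iy^jz^k\ov g^{\,l}$. We claim that $\theta$ is
a trace. It suffices to check commutators of a generator with a monomial. Those with
$\ov g$ are killed, since $\theta$ is supported on monomials that commute with $\ov g$.
Those with $z$ lie in $t\cdot(x,y)$, which $\theta$ kills. Among those with $x$ or $y$,
the only ones that contain $xy\ov g$ or $t\ov g^{\,2}$ are
\[
[x,y\ov g]=(1-\zeta)xy\ov g+\zeta t\ov g^{\,2},\qquad
[y,x\ov g]=(1-\zeta^{-1})xy\ov g-t\ov g^{\,2},
\]
and $\theta$ kills both. So $\theta$ vanishes on the right side of (\ref{jacobi}). On the
left side its value is
\[
(1+\zeta^{-1})\,\theta(xy\ov g)=\frac{\zeta+1}{\zeta-1}\,t\ne0,
\]
a contradiction.

(ii) The elements $u=x\ov c$, $v=y\ov a$ and $w=z\ov b$ anticommute with one another and
commute with $\ov a,\ov b,\ov c$. They generate a skew polynomial ring $\Lambda$, and
$A=M_2(\Lambda)$. Since matrix units lift, it suffices to deform $\Lambda$. Consider the
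relations
\begin{equation}\label{relations}
vw+wv=tf_1,\qquad uw+wu=tf_2,\qquad uv+vu=tf_3,
\end{equation}
where $f_1=th_1$, $f_2=1+u^3w+th_2$ and $f_3=1+u^3v+th_3$.

Put $\Phi(f)=fu^2-ufu+u^2f$. In the free algebra on $u,v,w$ we have
\begin{gather*}
[u,vw+wv]+[v,uw+wu]+[w,uv+vu]=0,\\
[v,u^3w]+[w,u^3v]=\Phi(uv+vu)w+\Phi(uw+wu)v-2u^3(vw+wv).
\end{gather*}
Substituting (\ref{relations}) in these two identities gives $t^2E=0$, where
\[
E=\Phi(f_3)w+\Phi(f_2)v-2u^3f_1+[u,h_1]+[v,h_2]+[w,h_3].
\]

Over $\C[t]/(t^3)$, use (\ref{relations}) to rewrite $wv$, $wu$ and $vu$. Order monomials
first by decreasing power of $t$, then by degree and lexicographically, with $u<v<w$. The
only ambiguity is $wvu$. The two identities show that it is resolvable relative to this
order if $E$ is zero in $\Lambda$. For $h_2=h_3=0$ we have $E=u^2(v+w)+[u,h_1]$ in
$\Lambda$, and this vanishes for $h_1=-\frac12u(v+w)$. By the diamond lemma \cite{Be}, these
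choices give a deformation over $\C[t]/(t^3)$. Let $\Lambda_1$ be its reduction modulo $t^2$.

In any extension of $\Lambda_1$ to $\C[t]/(t^4)$, lifts of $u,v,w$ satisfy (\ref{relations})
for some $h_i$. Then $E=0$ in $\Lambda_1$. However, the relations of $\Lambda_1$ allow the
homomorphism
\[
\Lambda_1\to\C[u,\epsilon]/(\epsilon^2),\qquad
u\mapsto u,\quad v,w\mapsto\epsilon,\quad t\mapsto2u\epsilon.
\]
It sends $E$ to $2u^2\epsilon(1-2u^2\ov h_1)$, where $\ov h_1$ is the image of $h_1$. This is
nonzero, a contradiction.
\end{proof}

In the notation of \cite[Example 4.7]{CGW}, the class in (ii) has, up to nonzero scalars,
$p_1=x^3z$, $p_3=x^3y$ and $q_1=q_3=1$, with $p_2=q_2=0$.

\section{The center of the deformed algebra}

Let $A_t$ be a center-preserving formal deformation, with infinitesimal $\mu_1$ of class
$\gamma\in\HH^2_\tw(A)$, and let $Z_t$ be its center. The first two observations of
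\cite[\S7]{CGW} hold in general.

\begin{prop}\label{center}
The ring $Z_t$ is a noetherian flat deformation of $Z$ over $\C[[t]]$, and $A_t$ is a finite
$Z_t$-module. The deformation $Z_t/(t^2)$ is trivial.
\end{prop}

\begin{proof}
We have $Z_t=\varprojlim Z(A_t/t^n)$. By Lemma \ref{flat}, this ring is $t$-adically complete
and flat, with $Z_t/(t)=Z$. The finiteness statements follow from those for $Z$ and $A$.

Choose central lifts $z+t\phi(z)$ modulo $t^2$, with $\phi$ linear. The class of $Z_t/(t^2)$ is
represented by the $Z$-valued cocycle $h=\mu_1|_{Z\ot Z}+\delta\phi$. Let $P:A\to Z$ take the
coefficient of $\ov1$ and average it over $G$. This is a $Z$-linear projection, so
$h=P\mu_1|_{Z\ot Z}+\delta(P\phi)$. The identity component of $\mu_1|_{R\ot R}$ is a coboundary,
because $\gamma\in\HH^2_\tw(A)$. Hence $h$ is a coboundary.
\end{proof}

From now on, assume that $G$ preserves a volume form. Let $Y$ be a component of codimension two
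of some fixed locus, and let $H_Y$ be its pointwise stabilizer. For a module $E$ over the twisted
group algebra $\C^\alpha H_Y$, put
\[
\theta_{Y,E}(\gamma)=\sum_{1\ne g\in H_Y}\tr(\ov g|E)\,\gamma_{g,Y}\in\Gamma(Y,\det N_Y).
\]
Call $\gamma$ \emph{regular} if $\theta_{Y,E}(\gamma)\ne0$ for all $Y$ and all $E$ with
$0<\dim E<|H_Y|$. The trace argument below adapts one used for Kleinian singularities in
\cite{CBH}.

\begin{thm}\label{smoothing}
The regular classes form the complement of finitely many proper subspaces of $\HH^2_\tw(A)$. If
$\gamma$ is regular, then at every prime of $Z_t[t^{-1}]$ of height at most two, $A_t$ is Azumaya
and $Z_t$ is regular. In particular, if $d=3$, then $\Spec Z_t[t^{-1}]$ has only finitely many
singular points.
\end{thm}

\begin{proof}
There are finitely many pairs $(Y,E)$ up to isomorphism. Fix one, and write $H=H_Y$. This is a
subgroup of $SL_2(\C)$, so $\alpha|_H$ is a coboundary. Since $|H|$ does not divide $\dim E$, we
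have $\tr(\ov g|E)\ne0$ for some $g\ne1$. Choose $y\in Y$ with stabilizer $H$. Choose a section $s$
of $\det N_Y$ that is nonzero at $y$ and zero at the other points of $Gy\cap Y$. For the class
$\sum_{h\in G}h\cdot(s\ov g)$, the value of $\theta_{Y,E}$ at $y$ is $|H|\tr(\ov g|E)s(y)\ne0$.
This proves the first statement.

Suppose that $A_t$ is not Azumaya at a prime $\mathfrak P$ of height at most two with
$t\notin\mathfrak P$. Since $t$ lies in the Jacobson radical of $Z_t$, there is a prime $\p$ minimal
over $\mathfrak P+(t)$. The ring $Z_t$ is Cohen--Macaulay, so $\p$ has height at most three. Thus
$\p/(t)$ has height at most two in $Z$.

The ring $A_t$ is prime of PI degree $|G|$, because its localization at $(t)$ is Azumaya of that
degree. By the Artin--Procesi theorem \cite[13.7.14]{MR}, it has a nonzero representation of
dimension less than $|G|$ over a finite extension $F$ of the residue field of $\mathfrak P$. By the
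Krull--Akizuki theorem, there is a discrete valuation ring $\cO$ with fraction field $F$ that
dominates $(Z_t/\mathfrak P)_\p$. As $A_t$ is finite over $Z_t$, the representation contains a stable
$\cO$-lattice. Reduce this lattice to an algebraic closure $k$ of the residue field of $\cO$. We
obtain an $A\ot k$-module $V$ with $0<\dim V<|G|$.

For $r,s\in R$, the commutator of $r$ and $s$ in $A_t$ is $t(\mu_1(r,s)-\mu_1(s,r))$ modulo $t^2$. Its
trace on the lattice is zero, and $t\ne0$ in $\cO$. Dividing by $t$ and reducing, we get
\begin{equation}\label{trace}
\tr\bigl(\mu_1(r,s)-\mu_1(s,r)\,\big|\,V\bigr)=0.
\end{equation}
By bilinearity, this holds for all $r,s\in R\ot k$.

Write $V=\bigoplus_yV_y$ as a sum of generalized eigenspaces for $R$. The points $y\in X(k)$ that occur
form one $G$-orbit, lying over $\p/(t)$. Thus $0<\dim V_y<|G_y|$, and so $G_y\ne1$. The image of $y$ in
$X$ has codimension at most two and lies in a fixed locus. It is therefore the generic point of some
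$Y$ as above, and $G_y=H_Y$. As a module over the twisted group algebra, $V_y=E\ot k$ for some $E$.

Filtering each $V_y$ by the powers of the maximal ideal of $y$ gives
\[
\tr(f\ov g|V)=\sum_{y:\,gy=y}f(y)\tr(\ov g|V_y)\qquad(f\in R\ot k).
\]
Choose $r,s$ with arbitrary differentials at one point $y$ of the orbit, and with zero differentials at
the others. Then (\ref{antisym}) and (\ref{trace}) show that $\theta_{Y,E}(\gamma)$ vanishes at the
generic point of $Y$. So $\gamma$ is not regular.

Finally, $A$ has finite global dimension, and hence so does $A_t$ \cite[7.3.7]{MR}. Wherever $A_t$ is
Azumaya, its center therefore has finite global dimension and is regular. The non-Azumaya locus is
closed, and $\dim Z_t[t^{-1}]\le d$, which gives the last statement.
\end{proof}

We close with three comments.
\begin{enumerate}
\item In Example \ref{klein}, a class is regular exactly when $q_1q_2q_3\ne0$. So \emph{every}
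center-preserving lift of such a class smooths the three curves of singularities, with or without
discrete torsion.

\item Singularities can remain in codimension three. For constant $q_i$, the equation of the center in
\cite[\S7]{CGW} is
\[
\hat w^2=\hat x\hat y\hat z+t^2(\hat x+\hat y+\hat z)-2{\tt i}t^3,\qquad{\tt i}=\sqrt{-1}.
\]
For $t\ne0$ it has an ordinary double point at $\hat x=\hat y=\hat z={\tt i}t$, $\hat w=0$, as in the
picture of Vafa and Witten. This case is an exception to the second and third closing comments of
\cite{CGW}.

\item Our deformations are formal, and we have no closed formula for them or for their centers in
general. We also do not determine which classes with a nonzero bivector part lift. By Theorem
\ref{obstructed}, the vanishing of the Gerstenhaber square is not the criterion.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Ba} V. Baranovsky, \emph{Orbifold cohomology as periodic cyclic homology}, Internat. J. Math.
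14 (2003).

\bibitem{Be} G. Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. 29 (1978).

\bibitem{CGW} A. C\u ald\u araru, A. Giaquinto and S. Witherspoon, \emph{Algebraic deformations arising
from orbifolds with discrete torsion}, J. Pure Appl. Algebra 187 (2004), 51--70. We refer to the version
of June 6, 2003, arXiv:math/0210027.

\bibitem{CBH} W. Crawley-Boevey and M. Holland, \emph{Noncommutative deformations of Kleinian
singularities}, Duke Math. J. 92 (1998).

\bibitem{Dr} V. Drinfeld, \emph{Degenerate affine Hecke algebras and Yangians}, Funct. Anal. Appl. 20
(1986).

\bibitem{EG} P. Etingof and V. Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and
deformed Harish-Chandra homomorphism}, Invent. Math. 147 (2002).

\bibitem{Fa} M. Farinati, \emph{Hochschild duality, localization, and smash products}, J. Algebra 284
(2005).

\bibitem{FK} B. Foster-Greenwood and C. Kriloff, \emph{Drinfeld orbifold algebras for symmetric groups},
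arXiv:1611.00410.

\bibitem{GH} W. L. Gan and M. Highfield, \emph{Center of twisted graded Hecke algebras for homocyclic
groups}, SIGMA 10 (2014), 098.

\bibitem{GK} V. Ginzburg and D. Kaledin, \emph{Poisson deformations of symplectic quotient singularities},
Adv. Math. 186 (2004).

\bibitem{SGA} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in
Math. 224, Springer, 1971.

\bibitem{HOT} G. Halbout, J.-M. Oudom and X. Tang, \emph{Deformations of linear Poisson orbifolds},
arXiv:0807.0027.

\bibitem{HT} G. Halbout and X. Tang, \emph{Noncommutative Poisson structures on orbifolds}, Trans. Amer.
Math. Soc. 362 (2010); arXiv:math/0606436.

\bibitem{Kaw} Y. Kawamata, \emph{Unobstructed deformations: a remark on a paper of Z. Ran}, J. Algebraic
Geom. 1 (1992).

\bibitem{La} T. Lambre, \emph{Dualit\'e de Van den Bergh et structure de Batalin--Vilkovisky sur les
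alg\`ebres de Calabi--Yau}, J. Noncommut. Geom. 4 (2010).

\bibitem{Lo} J.-L. Loday, \emph{Cyclic Homology}, 2nd ed., Springer, 1998.

\bibitem{MR} J. McConnell and J. Robson, \emph{Noncommutative Noetherian Rings}, revised ed., Amer. Math.
Soc., 2001.

\bibitem{NW} C. Negron and S. Witherspoon, \emph{The Gerstenhaber bracket as a Schouten bracket for
polynomial rings extended by finite groups}, arXiv:1511.02533.

\bibitem{Ran} Z. Ran, \emph{Deformations of manifolds with torsion or negative canonical bundle}, J.
Algebraic Geom. 1 (1992).

\bibitem{SW} A. Shepler and S. Witherspoon, \emph{Group actions on algebras and the graded Lie structure of
Hochschild cohomology}, J. Algebra 351 (2012), 350--381.

\bibitem{SWd} A. Shepler and S. Witherspoon, \emph{Drinfeld orbifold algebras}, Pacific J. Math. 259 (2012).

\bibitem{St} D. \c Stefan, \emph{Hochschild cohomology on Hopf Galois extensions}, J. Pure Appl. Algebra 103
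(1995).

\bibitem{TV} L. de Thanhoffer de V\"olcsey and M. Van den Bergh, \emph{Calabi--Yau deformations and negative
cyclic homology}, arXiv:1201.1520.

\bibitem{VW} C. Vafa and E. Witten, \emph{On orbifolds with discrete torsion}, J. Geom. Phys. 15 (1995).

\bibitem{VdB} M. Van den Bergh, \emph{A relation between Hochschild homology and cohomology for Gorenstein
rings}, Proc. Amer. Math. Soc. 126 (1998); erratum, 130 (2002).

\bibitem{W06} S. Witherspoon, \emph{Skew derivations and deformations of a family of group crossed products},
Comm. Algebra 34 (2006).

\bibitem{W07} S. Witherspoon, \emph{Twisted graded Hecke algebras}, J. Algebra 317 (2007).

\end{thebibliography}

\end{document}
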